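# Rank-modulation rewriting codes and WOM codes with polylogarithmic redundancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** En Gad, Yaakobi, Jiang and Bruck constructed efficient capacity-achieving rank-modulation rewriting codes. Their zero-error codes need many cells per rank, and their length is at least exponential in the inverse gap to capacity. We construct explicit zero-error codes, with deterministic polynomial-time encoding and decoding, that come within $O(r\log^4 n)$ bits of the counting upper bound. Here $n$ is the number of cells and $r$ is the rewriting cost. The number of ranks and the number of cells per rank are arbitrary. For fixed $r$, the codes attain the shortest possible length for a given gap to capacity, including the leading constant. The same method gives $t$-write write-once-memory codes within $O(\log^4 n)$ bits of capacity, answering a question of Shpilka.

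## 1. Introduction

Logarithms are binary, and $H$ is the binary entropy function.

Let $n=qz$. A *ranking* is a word $\pi\in[q]^n$ in which every symbol occurs $z$ times, and $\pi_j$ is the rank of cell $j$. Rewriting $\sigma$ to $\pi$ has *cost* $\max_j(\sigma_j-\pi_j)$.

A *$k$-bit rewriting code of cost $r$* consists of an encoder and a decoder. For every ranking $\sigma$ and every $m\in\{0,1\}^k$, the encoder produces a ranking $\pi$ at cost at most $r$. The decoder recovers $m$ from $\pi$ alone. The rate is $k/n$.

For $q>r$, the number of rankings reachable from any $\sigma$ is

$$
B=\binom{(r+1)z}{z}^{q-r-1}F,\qquad F=\frac{((r+1)z)!}{(z!)^{r+1}}. \tag{1}
$$

Hence $k\le\log B$, and the rate is below the capacity $C_r=(r+1)H(1/(r+1))$. These facts are proved in [1]. The bounds also hold when $\sigma$ and $\pi$ are restricted to a common codebook, as [1] permits.

### Previous results

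The main theorem of [1] gives polynomial-time codes whose rate tends to $C_r$. Its zero-error construction uses Shpilka's write-once-memory (WOM) codes [2], and has length at least exponential in $1/\varepsilon$ at rate $C_r-\varepsilon$. Its other construction uses polar WOM codes [3], needs shared randomness, and can fail. Later polar schemes [4, 5] remove the shared randomness, but still have no zero-error guarantee.

Both constructions in [1] are analyzed only for large $z$. For ordinary permutations ($z=1$) and $r=1$, the paper [6] constructs codes for $n\le5$ and leaves general lengths open.

For $t$-write WOM, Shpilka [2] achieves gap $\varepsilon$ in time $n^{1+\delta}$ with $n=(t/\varepsilon)^{O(t/(\delta\varepsilon))}$. He asks for efficient codes of length polynomial in $1/\varepsilon$. Shorter capacity-achieving codes are known for two writes and for stuck-at memories, using randomized encoders [7, 8] or the two-write construction of [9]. The deterministic stuck-at encoder of [10] takes time $n^{O(1/\varepsilon)}$. These schemes do not supply the control of codeword weight used for further writes and for rank modulation.

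To my knowledge, [1] and [2] have remained the best deterministic, efficient, zero-error capacity-achieving constructions for rank modulation and for $t\ge3$ writes, respectively.

### New results

A code is called *explicit* here if its encoder and decoder are uniform deterministic algorithms running in time $n^{O(1)}$, with an absolute exponent. They use no advice or shared randomness, and they succeed for every state and message.

**Theorem 1.** For all integers $q>r\ge1$ and $z\ge1$, there is an explicit rewriting code of cost $r$ on $n=qz$ cells with

$$
k\ge\log B-O(r\log^4 n).
$$

The implied constant is absolute.

For fixed $r$ and $z$, the rate therefore tends to the optimal value $\frac1z\log\binom{(r+1)z}{z}$, with gap $O(\log^4 n/n)$. For ordinary permutations this value is $\log(r+1)$. When $z$ may also grow, the length is asymptotically optimal.

**Corollary 2.** Fix $r$ and put $a_r=r(r+1)\log(1+1/r)$. As $\varepsilon\to0$, there are explicit codes of cost $r$, rate at least $C_r-\varepsilon$, and length

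$$
n=(2a_r+o(1))\,\varepsilon^{-2}\log(1/\varepsilon).
$$

Every code of that cost and rate, efficient or not, has length at least $(2a_r-o(1))\varepsilon^{-2}\log(1/\varepsilon)$.

In a *constant-weight strong WOM code*, the encoder receives a message and an $s$-element set $S\subseteq[n]$, and outputs a $w$-element set $X\subseteq S$. The decoder sees only $X$. Such a code stores at most $\log\binom sw$ bits. The paper [1] leaves efficient capacity-achieving codes of this kind open.

**Theorem 3.** Fix $\gamma\in(0,1/2]$. For all $s\le n$ and $\gamma s\le w\le(1-\gamma)s$, there is an explicit constant-weight strong WOM code storing at least $\log\binom sw-O_\gamma(\log^4 n)$ bits.

**Corollary 4.** Fix $t$ and a point $(R_1,\dots,R_t)$ of the binary $t$-write WOM capacity region. There are explicit codes on $n$ cells storing at least $nR_i-O(\log^4 n)$ bits in write $i$, for each $i$. Thus gap $\varepsilon$ is reached at length $O(\varepsilon^{-1}\log^4(1/\varepsilon))$.

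The running times are polynomials of large degree. I do not claim that the codes are practical, or that the exponent 4 is optimal.

### Method and credit

We fill one part of the memory at a time. Each step shortens the message, and passes the shorter string on to the remaining parts. A step uses three ideas.

1. We select cells in order and pass the order on with the message. This is bits-back coding for sets, as in [11].
2. We search a tree of selections while keeping polynomially many survivors. Related searches appear in [12, 13].
3. We derive the hash functions for this search from the message itself. If every search fails, we compress the message instead.

The third idea is the compress-or-random principle of catalytic computation; see [14]. Our generator combines Nisan's recursion [15] with reconstruction by list decoding, in the spirit of [16]. Seeds that carry message bits also appear, by a different mechanism, in [17].

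## 2. Selection tasks

Throughout, put

$$
\lambda=\lceil\log n\rceil+4,\qquad M=2^\lambda,\qquad d=13\lambda,\qquad Q=2^d=M^{13},\qquad \rho=M^{-2}.
$$

Thus $16n\le M<32n$.

A *task* has integer parameters $(s,w,g)$ with $s,g\ge1$ and $0\le w\le s$. Its *size* is $\nu=s+(g-1)w$, which must be at most $n$. Its *entropy* is $g\log\binom sw$.

An *instance* of the task is a sequence $A$ of disjoint sets $A_1,\dots,A_g\subseteq[n]$, with $|A_1|=s$ and $|A_i|=w$ for $i\ge2$. A *solution* is a sequence $X$ of disjoint $w$-element sets with $X_i\subseteq A_1\cup\dots\cup A_i$.

**Proposition 5.** For each task of size $\nu$ and entropy $E$, there is an efficiently computable integer $\Delta\ge E-57\lambda$ with the following property. For every $k\ge640\nu\lambda^2$, there are deterministic algorithms, polynomial in $n$ and $k$, such that:

- the encoder maps an instance $A$ and a message $m\in\{0,1\}^{k+\Delta}$ to a solution $X$ and a *residue* $y\in\{0,1\}^k$;
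- the decoder recovers $m$ from $(X,y)$, without being given $A$.

The rest of this section proves the proposition.

Let $\mathbb K$ and $\mathbb F$ be the fields of sizes $Q$ and $Q^2$. Represent their elements as bit strings using bases over $\mathbb F_2$. These representations can be found by exhaustive search in time $n^{O(1)}$. We also read elements of $\mathbb K$ as integers in $[0,Q)$.

A *seed* is an element of $\Sigma=\{0,1\}^{4d}$, viewed as either $\mathbb K^4$ or $\mathbb F^2$. Since $|\Sigma|=n^{O(1)}$, we can enumerate all seeds. All expectations below are over independent uniform choices.

### 2.1 The search

Put $T=gw$, so that $T\le\nu$. Call a sequence $(a_1,\dots,a_p)$ with $p\le T$ *legal* if its entries are distinct and

$$
a_j\in A_1\cup\dots\cup A_{\lceil j/w\rceil}\quad\text{for all }j.
$$

Every legal sequence of length $p-1$ has exactly $b_p=s-((p-1)\bmod w)$ legal extensions. A legal sequence of length $T$ is a solution together with an ordering of each $X_i$. The number of such sequences is

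$$
\Pi=\prod_{p=1}^T b_p=\binom sw^g(w!)^g.
$$

For $u=(u_1,u_2,u_3,u_4)\in\mathbb K^4$, define

$$
h_u(\tau,a_1,\dots,a_p)=u_2\Bigl(\tau+\sum_{j=1}^p a_ju_1^j\Bigr)+u_3\in\mathbb K.
$$

Fix an instance $A$ and *digits* $m_p\in\{0,\dots,b_p-1\}$ for $p\le T$. Given seeds $u^{(1)},u^{(2)},\dots$, the search starts with the list $\mathcal L_0$ of all *tags* $\tau\in\{0,\dots,M^4-1\}$.

At step $p$, form all legal extensions $(\tau,a_1,\dots,a_p)$ of members of $\mathcal L_{p-1}$. Keep those for which, as integers,

$$
h_{u^{(p)}}(\tau,a_1,\dots,a_p)\equiv m_p\pmod{b_p}. \tag{2}
$$

If fewer than $(M-p)M^3$ remain, the search *fails* and stops. Otherwise $\mathcal L_p$ consists of the lexicographically first $(M-p)M^3$ of them. Seeds after the $T$-th are ignored. The search takes polynomial time. Since $T<M$, a search that does not fail ends with a nonempty list.

**Lemma 6.** For every possible list $\mathcal L_{p-1}$, step $p$ fails for at most a $3\rho$ fraction of the seeds.

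*Proof.* Let $N=|\mathcal L_{p-1}|\le M^4$. There are $Nb_p\le M^5$ extensions. They give distinct polynomials $\tau+\sum_j a_jZ^j$ of degree less than $M$. The probability that some two agree at $u_1$ is at most $M^{10}\cdot M/Q=\rho$.

Fix $u_1$ for which no two agree. Over the choice of $u_2,u_3$, the hash values are uniform and pairwise independent. Each extension satisfies (2) with probability within $1/Q$ of $1/b_p$. So the number kept has mean within 1 of $N$, and variance at most $M^4+1$.

Failure means that this number is below $N-M^3$. By Chebyshev's inequality, this has probability at most $(M^4+1)/(M^3-1)^2\le2\rho$. ∎

### 2.2 A list-decoding lemma

For $v\in\mathbb F$, write $[v]$ for its first $d$ bits. For a polynomial $P$ over $\mathbb F$ and a seed $\alpha=(x,y)\in\mathbb F^2$, put

$$
\phi_P(\alpha)=[yP(x)].
$$

We use two published facts.

- **Leftover hash lemma** [18]. Suppose $v$ is uniform on a nonempty set $V\subseteq\mathbb F$, and $y$ is independent and uniform on $\mathbb F$. Then $(y,[yv])$ is within total variation distance $\frac12\sqrt{Q/|V|}$ of uniform. The lemma applies because distinct $v,v'$ satisfy $[yv]=[yv']$ with probability $1/Q$.
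- **Root finding** [19]. Given a nonzero $\Psi\in\mathbb F[Z,Y]$, one can find all $P$ of degree less than $M$ with $\Psi(Z,P(Z))=0$ in deterministic time polynomial in $M$, $\deg\Psi$ and $|\mathbb F|$. The univariate roots needed by that algorithm are found by exhaustive search.

**Lemma 7.** Let $f:\Sigma\times\{0,1\}^d\to[0,1]$ be given as a table of rationals. At most $Q^2$ polynomials $P$ of degree less than $M$ satisfy

$$
\mathbb E_\alpha f(\alpha,\phi_P(\alpha))-\mathbb E_{\alpha,U}f(\alpha,U)>2\rho. \tag{3}
$$

They can be listed in deterministic polynomial time.

*Proof.* For $x,v\in\mathbb F$, define

$$
\operatorname{adv}(x,v)=\mathbb E_y f((x,y),[yv])-\mathbb E_{y,U}f((x,y),U),
$$

and let $V_x=\{v:\operatorname{adv}(x,v)>\rho\}$. If $V_x$ is nonempty, averaging over it and applying the leftover hash lemma gives $\rho<\frac12\sqrt{Q/|V_x|}$. Hence the number of points $(x,v)$ with $v\in V_x$ is less than $Q^3/(4\rho^2)=M^{43}/4$.

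Since $\operatorname{adv}\le1$, any $P$ satisfying (3) has $P(x)\in V_x$ for more than $\rho Q^2=M^{24}$ values of $x$.

We now use Sudan's interpolation argument [20]. There are $M^{47}/4$ monomials $Z^iY^j$ with $i<M^{24}/2$ and $j<M^{23}/2$. Linear algebra therefore gives a nonzero combination $\Psi$ of them that vanishes at all the points above.

If $P$ satisfies (3), then $\Psi(Z,P(Z))$ has degree less than $M^{24}$ and more than $M^{24}$ roots. It is therefore zero. At most $\deg_Y\Psi\le Q^2$ polynomials have this property. Find them all and test (3). ∎

### 2.3 Either a search succeeds or a polynomial can be reconstructed

A *key* is a collection of $4\lambda$ polynomials $P_{\ell,i}$ over $\mathbb F$, indexed by $\ell\in[\lambda]$ and $i\in[4]$, each of degree less than $6\nu$. Note that $6\nu<M$. Each polynomial takes $12\nu d$ bits, so a key is an arbitrary string of

$$
W=48\nu\lambda d=624\nu\lambda^2
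$$

bits. Define $\Phi_\ell:\Sigma\to\Sigma$ by

$$
\Phi_\ell(\alpha)=(\phi_{P_{\ell,1}}(\alpha),\dots,\phi_{P_{\ell,4}}(\alpha)).
$$

Define sequences of $2^\ell$ seeds by concatenation:

$$
G_0(\alpha)=\alpha,\qquad G_\ell(\alpha)=G_{\ell-1}(\alpha)\,G_{\ell-1}(\Phi_\ell(\alpha)).
$$

Let $\ell_*=\lceil\log\nu\rceil$, so that $T\le2^{\ell_*}\le2\nu$.

**Lemma 8.** Fix an instance, digits and a key. Suppose the search fails on $G_{\ell_*}(\alpha)$ for every $\alpha\in\Sigma$. Then in polynomial time one can find a pair $(\ell,i)$, a sequence $c$ of at most $2\nu$ seeds, and a $2d$-bit index with the following property. From these data, the instance, the digits, and the other $4\lambda-1$ polynomials, one can compute $P_{\ell,i}$ in polynomial time.

*Proof.* For seed sequences $c,c'$, let $\chi(c,c')=1$ if the search on $cc'$ fails at a step whose seed lies in $c'$, and let it be 0 otherwise. Since a search fails at most once,

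$$
\chi(c,c'c'')=\chi(c,c')+\chi(cc',c''). \tag{4}
$$

Put

$$
\beta_\ell(c)=\mathbb E_\alpha\chi(c,G_\ell(\alpha)),\qquad \delta_\ell=(11\cdot2^\ell-8)\rho.
$$

Each $\beta_\ell(c)$ can be computed exactly in polynomial time. Lemma 6 gives $\beta_0(c)\le\delta_0$ for every $c$. By hypothesis, $\beta_{\ell_*}(\varnothing)=1>\delta_{\ell_*}$.

Start at $(\ell,c)=(\ell_*,\varnothing)$. We maintain $\beta_\ell(c)>\delta_\ell$ and $|c|+2^\ell\le2^{\ell_*}$. The first condition forces $\ell\ge1$. Examine $c'=c$ and all the sequences $c'=cG_{\ell-1}(\alpha)$ with $\alpha\in\Sigma$. If one of them has $\beta_{\ell-1}(c')>\delta_{\ell-1}$, move to $(\ell-1,c')$ and repeat. Otherwise stop. This takes polynomial time.

At the final pair $(\ell,c)$, define

$$
\Gamma(\alpha,\alpha')=\chi\bigl(cG_{\ell-1}(\alpha),\,G_{\ell-1}(\alpha')\bigr).
$$

For $0\le i\le4$, with uniform $d$-bit strings $U_j$, put

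$$
J_i=\mathbb E\,\Gamma\bigl(\alpha,(\phi_{P_{\ell,1}}(\alpha),\dots,\phi_{P_{\ell,i}}(\alpha),U_{i+1},\dots,U_4)\bigr).
$$

The stopping rule gives $J_0=\mathbb E_\alpha\beta_{\ell-1}(cG_{\ell-1}(\alpha))\le\delta_{\ell-1}$. Together with (4), it also gives

$$
J_4=\beta_\ell(c)-\beta_{\ell-1}(c)>\delta_\ell-\delta_{\ell-1}=\delta_{\ell-1}+8\rho.
$$

Choose $i$ with $J_i-J_{i-1}>2\rho$, and let

$$
f(\alpha,U)=\mathbb E_{U_{i+1},\dots,U_4}\,
\Gamma\bigl(\alpha,(\phi_{P_{\ell,1}}(\alpha),\dots,\phi_{P_{\ell,i-1}}(\alpha),U,U_{i+1},\dots,U_4)\bigr).
$$

Then $P_{\ell,i}$ satisfies (3). Take as the index its position in the lexicographically sorted list of Lemma 7. This needs at most $\log Q^2=2d$ bits.

The sequence $c$ is supplied explicitly, and $G_{\ell-1}$ uses only polynomials of levels below $\ell$. So the table of $f$, and hence the list, can be recomputed without $P_{\ell,i}$. ∎

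### 2.4 Proof of Proposition 5

Set

$$
k_*=W+\lceil g\log(w!)\rceil+56\lambda+1,\qquad
\Delta=W+\lfloor\log\Pi\rfloor-k_*.
$$

Then $\Delta\ge E-56\lambda-3\ge E-57\lambda$. Also $\lceil g\log(w!)\rceil\le\nu\lambda$ and $\lambda\ge4$, so $k_*\le640\nu\lambda^2$. It suffices to treat $k=k_*$, since any further message bits can be copied to the residue.

The message now has $W+\lfloor\log\Pi\rfloor$ bits. Read the first $W$ bits as a key. Read the rest as an integer below $\Pi$, and expand it in mixed radix as digits $m_p<b_p$. Run the search on $G_{\ell_*}(\alpha)$ for each $\alpha\in\Sigma$.

**Case 0: some search succeeds.** Take such an $\alpha$ and a member $(\tau,a_1,\dots,a_T)$ of its last list. Output the corresponding solution $X$. The residue consists of:

- a flag bit 0;
- the key, in $W$ bits;
- $\alpha$ and $\tau$, in $52\lambda+4\lambda$ bits;
- the orderings of $X_1,\dots,X_g$, jointly encoded in $\lceil g\log(w!)\rceil$ bits.

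Its length is $k_*$. The decoder recovers $(a_1,\dots,a_T)$ from $X$ and the orderings. It computes the seeds from the key and $\alpha$, and reads the digits from (2).

**Case 1: every search fails.** Output any solution, chosen greedily, and apply Lemma 8. The residue consists of a flag bit 1, the key with $P_{\ell,i}$ omitted, and the following fields.

| Field | Bits |
|---|---|
| The instance | $\nu\lambda$ |
| The digits, padded | $\nu\lambda$ |
| The sequence $c$, padded to $2\nu$ seeds | $8\nu d$ |
| The length of $c$, and the pair $(\ell,i)$ | $2\lambda$ |
| The index | $2d$ |

These fields take at most $10\nu d+4\nu\lambda\le11\nu d$ bits, while the omitted polynomial took $12\nu d$ bits. The residue therefore has length at most $W+1$, and we pad it to $k_*$. The decoder reads the digits directly and restores the key by Lemma 8.

In both cases the decoder obtains the key and the digits, which determine the message. All steps are deterministic and take polynomial time. ∎

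## 3. Chaining tasks

Consider a list of tasks $1,\dots,J$, with sizes $\nu_j$ and gains $\Delta_j$ from Proposition 5. Given $k_0$, put $k_j=k_{j-1}+\Delta_j$. Call the list *feasible from $k_0$* if $k_{j-1}\ge640\nu_j\lambda^2$ for every $j$.

A feasible list encodes a $k_J$-bit message. Process the tasks in the order $J,J-1,\dots,1$, using each residue as the next message. The instance of a task may depend on the solutions already chosen. The final residue has $k_0$ bits. Given this residue and all the solutions, the decoder recovers the message by processing the tasks in the order $1,\dots,J$.

The next lemma shows that tasks of geometrically growing size lose little in total. Intervals are intervals of integers.

**Lemma 9.** Let $0\le N\le n$, let $\kappa$ and $1/\mu$ be positive integers, and let $\eta\ge\mu$. Suppose that each nonempty interval $(t,t']\subseteq(0,N]$ is assigned a list of at most three tasks. Suppose each of these has size at most $\kappa(t'-t)$, and their total entropy is at least $\eta(t'-t)-2\lambda$.

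There are an integer $R=O(\kappa\lambda^3/\mu)$, depending only on $\kappa,\mu,\lambda$, and a partition of $(0,N]$ into intervals, both efficiently computable, with the following property. The lists of these intervals, concatenated from left to right, are feasible from every $k_0\ge R$, and

$$
k_J\ge k_0+\eta N-O(\kappa\lambda^4/\mu).
$$

*Proof.* Put

$$
L=173\lambda,\quad K=640\kappa\lambda^2,\quad T_0=2L/\mu,\quad D=2K/\mu,\quad R=KT_0+L.
$$

Use the endpoints $t_0=0$ and $t_{i+1}=\min\{N,\ t_i+T_0+\lfloor t_i/D\rfloor\}$. Since $L=3\cdot57\lambda+2\lambda$, the tasks of an interval $(t,t']$ have total gain at least $\eta(t'-t)-L$.

Suppose $t_i<N$. Then $t_i\ge iT_0$, so $iL\le\mu t_i/2$. After the first $i$ intervals, the current value of $k_j$ is thus at least $R+\mu t_i/2$. Every task has gain at least $-57\lambda$. So before each task of the next interval, the value is at least

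$$
R-L+\mu t_i/2=K(T_0+t_i/D)\ge640\kappa(t_{i+1}-t_i)\lambda^2.
$$

This proves feasibility.

Whenever $t_{i+1}<N$, we have $t_{i+1}+1\ge(1+1/D)(t_i+1)$, because $T_0\ge2$. Since $(1+1/D)^D\ge2$ and $N<2^\lambda$, there are at most $D\lambda$ intervals. The total loss is at most $D\lambda L=O(\kappa\lambda^4/\mu)$. ∎

## 4. Rank-modulation codes

### Proof of Theorem 1

Put $s=(r+1)z$ and $\eta=\frac1z\log\binom sz$. Then $1\le\eta\le C_r$. Take $R=O(r\lambda^3)$ from Lemma 9 with $\kappa=r+1$ and $\mu=1$.

The number $F$ in (1) counts the arrangements of $s$ cells in $r+1$ ranks. We have $F\ge((r+1)!)^z\ge(r+1)^{s/2}$ and $\binom sz\le(e(r+1))^z\le(r+1)^{3z}$. Therefore

$$
(r+1)\log\binom sz\le6\log F. \tag{5}
$$

Let $u$ be the least positive integer with $u\log F\ge R$. If $u(r+1)>q$, then $u\ge2$ and

$$
\log B\le q\log\binom sz\le6u\log F\le12R.
$$

The trivial code with $k=0$ then suffices. Otherwise put $g=q-u(r+1)\ge0$ and $N=gz$. The lowest $g$ ranks will hold the solutions of tasks, and the other ranks will hold the final residue.

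**The lower ranks.** Let $\sigma$ be the current ranking, and let $X_i$ be the set of cells that will receive rank $i$. For $i\le g$, the cost constraint is met by choosing $X_i$ from

$$
S_i=\{j:\sigma_j\le i+r\}\setminus(X_1\cup\dots\cup X_{i-1}).
$$

This set has $(i+r)z-(i-1)z=s$ elements.

Divide $(0,N]$ into $g$ consecutive blocks of length $z$. Associate them, from left to right, with ranks $g,g-1,\dots,1$. Given an interval $(t,t']$, cut it at the first and last multiples of $z$ in $[t,t']$, if there are any. This leaves at most one part made of whole blocks, and at most two parts that each lie properly inside one block. Assign a task to each part, in left-to-right order.

- *Whole blocks, for ranks $i,\dots,i+h-1$.* Use the task $(s,z,h)$. Its instance is $A_1=S_i$ and $A_b=\{j:\sigma_j=i+r+b-1\}$ for $2\le b\le h$. Its solution is $X_i,\dots,X_{i+h-1}$. Its size is $(r+h)z\le(r+1)hz$, and its entropy is $\eta hz$.

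- *Positions $a+1,\dots,a+b$ within the block of rank $i$.* Use the task $((r+1)b,b,1)$. List $S_i$ in increasing order, and take as the instance its elements numbered $(r+1)a+1,\dots,(r+1)(a+b)$. The $b$ selected cells are put in $X_i$. By the standard bound $\binom vj\ge2^{vH(j/v)}/(v+1)$, the entropy is at least $bC_r-\lambda\ge\eta b-\lambda$.

The hypotheses of Lemma 9 hold. Encoding processes the tasks from right to left, so all ranks below $i$ are complete before $S_i$ is needed.

The decoder can read each solution from the new ranking. This is immediate for whole blocks. For a partial block, the solution consists of the elements numbered $a+1,\dots,a+b$ of $X_i$ in increasing order.

**The upper ranks.** After the lower ranks are filled, exactly $s$ unused cells have old rank at most $g+r+1$. They can be placed arbitrarily in ranks $g+1,\dots,g+r+1$ at cost at most $r$.

All cells of larger old rank are unused. Divide their ranks into $u-1$ consecutive groups of $r+1$ ranks. The cells of each group can be rearranged arbitrarily within that group, again at cost at most $r$.

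The decoder sees which cells lie in each of these $u$ groups. Lexicographic enumeration of the arrangements therefore stores $k_0=\lfloor u\log F\rfloor\ge R$ bits in polynomial time. We store the final residue there.

**Counting.** Lemma 9 gives a code with $k\ge u\log F+\eta N-O(r\lambda^4)$. By (1), (5), and the minimality of $u$,

$$
\log B=\eta N+(u-1)(r+1)\log\binom sz+\log F\le\eta N+u\log F+5R.
$$

Hence $k\ge\log B-O(r\lambda^4)$. If a decoding step is undefined on some ranking that the encoder never outputs, let the decoder return the zero message. ∎

### Proof of Corollary 2

Define

$$
e_z=zC_r-\log\binom{(r+1)z}{z},\qquad e'_z=rz\log r-\log\frac{(rz)!}{(z!)^r}.
$$

The number $2^{-e_z}$ is the probability that a binomial variable with parameters $(r+1)z$ and $1/(r+1)$ equals $z$. Hence $e_z>0$, and Stirling's formula gives $e_z=\frac12\log z+O_r(1)$. Similarly, $0\le e'_z=O_r(\log(2z))$. Since $a_r=r(C_r-\log r)$, formula (1) becomes

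$$
C_r-\frac{\log B}{n}=\frac{a_r}{q}+\Bigl(1-\frac rq\Bigr)\frac{e_z}{z}+\frac{e'_z}{n}. \tag{6}
$$

*Construction.* Fix $\xi>0$ and take

$$
q=\lceil2(1+\xi)a_r/\varepsilon\rceil,\qquad z=\lceil(1+\xi)\varepsilon^{-1}\log(1/\varepsilon)\rceil.
$$

The right side of (6) is $(1+o(1))\varepsilon/(1+\xi)$. Theorem 1 loses a further $O_r(\log^4 n/n)=o(\varepsilon)$ in rate. So the rate is at least $C_r-\varepsilon$ for small $\varepsilon$. Letting $\xi$ tend to zero slowly gives the stated length.

*Converse.* Suppose a code has rate at least $C_r-\varepsilon$. If $q\le r$, its rate is at most $\log r<C_r$, which is impossible for small $\varepsilon$. So $q>r$, and the right side of (6) is at most $\varepsilon$.

This forces $q\to\infty$ and then $z\to\infty$. Since $e_z\to\infty$, it also forces $z\ge1/\varepsilon$ for small $\varepsilon$. The AM–GM inequality applied to the first two terms of (6) now gives

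$$
\varepsilon^2\ge4\cdot\frac{a_r}{q}\cdot\frac{(1/2-o(1))\log z}{z}\ge\frac{(2a_r-o(1))\log(1/\varepsilon)}{n}.
$$

This is the claimed lower bound. ∎

## 5. Write-once memories

### Proof of Theorem 3

By decreasing $\gamma$, we may assume that $1/\gamma$ is an integer. Take $R=O_\gamma(\lambda^3)$ from Lemma 9 with $\kappa=1$ and $\mu=\gamma$. Put $s_0=R(\lambda+2)$. If $s_0>\gamma s/2$, then $\log\binom sw\le s=O_\gamma(\lambda^4)$, and the trivial code suffices. So assume $s_0\le\gamma s/2$.

**Storing the final residue.** We use a device from the Erdős–Hajnal stepping-up construction in Ramsey theory. Write cell labels with $\lambda$ bits, and let $\partial(a,b)$ be the most significant position at which $a$ and $b$ differ.

If $a<b<c$, then $\partial(a,b)\ne\partial(b,c)$, since $b$ has a 1 at the first position and a 0 at the second. Let this triple represent the bit 0 if $\partial(a,b)<\partial(b,c)$, and the bit 1 otherwise.

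Any $\lambda+2$ labels contain triples representing both bits. Indeed, consecutive labels give $\lambda+1$ values of $\partial$. These lie in a set of size $\lambda$, so they cannot be strictly monotone.

Divide the smallest $s_0$ elements of $S$ into $R$ consecutive groups of $\lambda+2$. Store one bit by selecting a triple from each group. The decoder reads these $k_0=R$ bits from the smallest $3R$ elements of $X$.

**The remaining cells.** Put $N=s-s_0$, $w'=w-3R$, and $\theta=w'/N$. Both $w'$ and $N-w'$ are at least $\gamma s/2$. Thus $\eta:=H(\theta)\ge\gamma$.

List the remaining $N$ elements of $S$ in increasing order. To an interval $(t,t']$ of length $v$, assign the task $(v,j,1)$ with $j=\lfloor\theta t'\rfloor-\lfloor\theta t\rfloor$. Its instance consists of the elements numbered $t+1,\dots,t'$. Over any partition of $(0,N]$, these tasks select exactly $w'$ cells. Their solutions occupy known consecutive positions in the sorted set $X$.

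For $v\ge2$, we have $|j/v-\theta|<1/v\le1/2$. The inequality $|H(x)-H(y)|\le H(|x-y|)$ therefore gives

$$
\log\binom vj\ge v\eta-vH(1/v)-\log(v+1)\ge v\eta-2\lambda.
$$

Here we used $vH(1/v)\le\log(ev)\le\lambda$. The final bound is trivial for $v=1$. So Lemma 9 gives a code storing at least $\eta N-O_\gamma(\lambda^4)$ bits.

Finally, $\binom sw/\binom N{w'}$ is a product of $s_0$ fractions, each with numerator at most $s$ and denominator at least $\gamma s/2$. Therefore

$$
\log\binom sw\le\log\binom N{w'}+s_0\log(2/\gamma)\le\eta N+O_\gamma(\lambda^4).
$$

This proves the theorem. ∎

### Proof of Corollary 4

In a binary WOM, cells start at 0 and may only change to 1. As usual, the decoder knows the number of the current write. The capacity region, as stated in [2], consists of the nonnegative vectors satisfying

$$
R_i\le H(p_i)\prod_{j<i}(1-p_j)\qquad(1\le i\le t)
$$

for some $p_1,\dots,p_{t-1}\in[0,1/2]$, with $p_t=1/2$.

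Put $s_i=\lfloor n\prod_{j\le i}(1-p_j)\rfloor$. We leave exactly $s_i$ cells at 0 after write $i$. If $p_i=0$, write nothing. Otherwise apply Theorem 3 with $S$ the set of cells currently at 0 and $w=s_i$, and set the cells of $S\setminus X$ to 1.

The ratio $s_i/s_{i-1}$ tends to $1-p_i\in[1/2,1)$, so the theorem applies with a fixed $\gamma$ for large $n$. By Stirling's formula, this write stores at least

$$
\log\binom{s_{i-1}}{s_i}-O(\log^4 n)\ge nR_i-O(\log^4 n)
$$

bits. ∎
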